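\documentclass{amsart}
\usepackage{amssymb,eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem*{stat}{\name}
\newcommand{\name}{testing}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem{problem}{Problem}

\newenvironment{all}[1]{\renewcommand{\name}{#1}\begin{stat}}{\end{stat}}
\newenvironment{cproof}{\begin{proof}[Proof of Claim.]}
{{\qed}~{\rm Claim.}\renewcommand{\qed}{}\end{proof}}

\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\set{#1\mid#2}}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\es}{\varnothing}
\newcommand{\ol}[1]{\overline{#1}}
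\newcommand{\jz}{$\langle\vee,0\rangle$}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}

\begin{document}

\title[The Isomorphism Theorem without capping]
{The Isomorphism Theorem for tensor products of lattices fails without
capping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the \emph{Isomorphism Theorem} of Gr\"atzer and Wehrung, the formula
$\Conc(A\otimes B)\cong\Conc A\otimes\Conc B$ holds whenever the tensor
product of the lattices $A$ and $B$ with zero is capped. Both sides make
sense as soon as $A\otimes B$ is a lattice, and it has remained open whether
this is enough. We show that it is not, and that both factors of any
counterexample must be large:

\begin{all}{Theorem~\ref{T:Main}}
There is a countable, bounded, simple lattice $S$ such that $S\otimes S$ is
a lattice with exactly three congruences.
\end{all}

\begin{all}{Theorem~\ref{T:Pos}}
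Let $A$ and $B$ be lattices with zero such that $A\otimes B$ is a lattice.
If some countable poset does not embed into $A$, then the canonical map from
$\Conc A\otimes\Conc B$ to $\Conc(A\otimes B)$ is an isomorphism.
\end{all}
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The main reason for studying tensor products of lattices is their effect on
congruences. Gr\"atzer, Lakser, and Quackenbush \cite{GLQ81} proved that
$\Con(A\otimes B)\cong\Con A\otimes\Con B$ for finite lattices $A$ and $B$.
In particular, a tensor product of finite simple lattices is simple. For
infinite lattices with zero, the \jz-semilattice $A\otimes B$ need not be a
lattice \cite{GrWe3}. When it is one, the following result is available; see
the Main Theorem and Sections 5--7 of \cite{GrWe4}, and also \cite{GrWe5}.
Here $\Conc L$ is the \jz-semilattice of compact congruences of $L$, and the
other terms are explained in Section~\ref{S:Basic}.

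\begin{theorem}[Gr\"atzer and Wehrung]\label{T:GW}
Let $A$ and $B$ be lattices with zero such that $A\otimes B$ is a lattice.
There is a \jz-embedding
$\eps\colon\Conc A\otimes\Conc B\to\Conc(A\otimes B)$ such that
 \begin{equation}\label{Eq:Rect}
 \eps\bigl(\Theta(a_0,a_1)\otimes\Theta(b_0,b_1)\bigr)=
 \Theta\bigl((a_0\otimes b_1)\vee(a_1\otimes b_0),\,a_1\otimes b_1\bigr)
 \end{equation}
for all $a_0\leqslant a_1$ in $A$ and $b_0\leqslant b_1$ in $B$. If
$A\otimes B$ is capped, then $\eps$ is an isomorphism.
\end{theorem}

The last assertion is called the \emph{Isomorphism Theorem}, and capping was
introduced in order to prove it. Whether capping is needed was left open in
\cite{GrWe4}. It would be superfluous if every tensor product that is a
lattice were capped. This is the case if one factor is locally finite
\cite{GrWe3}. Wehrung \cite{Wehr} proved that if $A\otimes L$ is a lattice
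for \emph{every} lattice $L$ with zero, then all these tensor products are
capped. On the other hand, Chornomaz \cite{Chor} found a lattice of length
three whose tensor product with its dual is a lattice but is not capped.

Our first result shows that the Isomorphism Theorem survives in that
example, and in many other situations.

\begin{all}{Theorem~\ref{T:Pos}}
Let $A$ and $B$ be lattices with zero such that $A\otimes B$ is a lattice.
If some countable poset does not embed into $A$, then $\eps$ is an
isomorphism.
\end{all}

Our main result settles the general question in the negative.

\begin{all}{Theorem~\ref{T:Main}}
There is a countable, bounded, simple lattice $S$ such that $S\otimes S$ is
a lattice with exactly three congruences.
\end{all}

The semilattice $\Conc S\otimes\Conc S$ has two elements, so it is not
isomorphic to $\Conc(S\otimes S)$ by any map. More generally, the congruence
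lattices of two lattices do not determine the congruence lattice of their
tensor product, even when that product is a lattice.

The elements of $S$ are the clopen subsets of a Cantor space
$X=\prod_nV_n$ that obey certain closure rules, and the elements of
$S\otimes S$ are open subsets of $X^2$. Each $V_n$ contains a long finite
piece of a fixed configuration of points and lines
(Section~\ref{S:Config}). A finite \emph{seed} generates the incidence
relation of that piece, and this triggers further rules that plant the same
seed in the next coordinate. The outcome is a finitely generated bi-ideal
that is dense in $X^2$ but proper. The extra congruence identifies
bi-ideals with the same topological closure.

The difficulty is to keep $S\otimes S$ a lattice, for this is a condition on
all finitely generated bi-ideals. We choose the rules of each coordinate
after inspecting the finitely many bi-ideals that come from the earlier
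ones, in such a way that each of them, locally, either stops growing or
plants the seed (Section~\ref{S:Switch}). This yields a normal form
(Section~\ref{S:Cantor}), from which Theorem~\ref{T:Main} is deduced in
Section~\ref{S:Main}.

The use of a finitely generated incidence structure as a source of
non-capped bi-ideals is modeled on Chornomaz's example. Computing joins by
iterating closure rules corresponds to the adjustment sequences of
\cite{GrWe3,Wehr}.

\section{Basic concepts}\label{S:Basic}

Our terminology for tensor products follows \cite{GrWe4}. Let $A$ and $B$ be
lattices with zero. A \emph{bi-ideal} is a lower subset $H$ of $A\times B$
that contains all pairs with a zero component and is closed under
\emph{lateral joins}. The latter means that $\seq{a,b},\seq{a',b}\in H$
implies $\seq{a\vee a',b}\in H$, and symmetrically. For instance,
 \begin{equation}\label{Eq:Box}
 \setm{\seq{x,y}\in A\times B}{x\leqslant a\text{ or }y\leqslant b}
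 \end{equation}
is a bi-ideal, for all $a\in A$ and $b\in B$. The bi-ideal generated by
$\seq{a,b}$ is the \emph{pure tensor} $a\otimes b$. The finitely generated
bi-ideals, ordered by containment, form the \emph{tensor product}
$A\otimes B$. It is a lattice if{f} it is closed under binary intersections,
and then meets are intersections \cite[Section~2]{GrWe4}. It is
\emph{capped}, if each of its elements is a finite union of pure tensors.
We call the congruences of the form \eqref{Eq:Rect} \emph{rectangular}.

A \emph{rule} on a set $\Omega$ is an expression $P\vdash u$, where
$u\in\Omega$ and the \emph{premise} $P$ is a finite subset of $\Omega$
\emph{with at least two elements}. For $Q\subseteq\Omega$, we write
$P\vdash Q$ for the collection of all rules $P\vdash u$ with $u\in Q$, and
$P\vdash\top$ for $P\vdash\Omega$. Given a set $\R$ of rules, a subset $U$
of $\Omega$ is \emph{$\R$-stable}, if $P\subseteq U$ implies $u\in U$, for
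every rule $P\vdash u$ in $\R$.

For a relation $T\subseteq\Omega^2$, the \emph{columns} and the \emph{rows}
of $T$ are, respectively, the sets
 \[
 T^v=\setm{u}{\seq{u,v}\in T}\qquad\text{and}\qquad
 T_u=\setm{v}{\seq{u,v}\in T}.
 \]
The converse relation is denoted by $T^{-1}$. We say that $T$ is
\emph{$\seq{\R,\R'}$-stable}, if its columns are $\R$-stable and its rows
are $\R'$-stable. When $\R=\R'$ is understood, we just say \emph{stable}.
Stability is preserved by intersections and by directed unions. The least
stable set, or relation, containing a given one is its \emph{hull}. The
words \emph{closed} and \emph{closure} are kept for topology. A subset of
$\Omega$, or of $\Omega^2$, is \emph{full} if it is the whole set, and
\emph{proper} otherwise.

\section{Factors that omit a countable poset}\label{S:Pos}

In this section, $A$ and $B$ are lattices with zero such that $A\otimes B$
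is a lattice.

\begin{lemma}\label{L:Split}
Let $\psi$ be a congruence of $A\otimes B$, and let $\rho$ be the join of
the rectangular congruences contained in $\psi$. Let $H\subseteq K$ be
elements of $A\otimes B$ with $H\equiv_\psi K$. Then
 \[
 H^*=\setm{\seq{x,y}\in A\times B}{(x\otimes y)\vee H\equiv_\rho H}
 \]
is a bi-ideal containing $H$. Furthermore, below every
$\seq{a,b}\in K\setminus H^*$ there are pairs $\seq{x_0,y_0}$ and
$\seq{x_1,y_1}$ outside $H^*$ such that $\seq{x_0,y_1}$ and $\seq{x_1,y_0}$
belong to~$H^*$.
\end{lemma}

\begin{proof}
The first assertion holds because $\otimes$ preserves finite joins in each
argument. Suppose that the second one fails for $\seq{a,b}$. This means that
the sets $h(x)=\setm{y\leqslant b}{\seq{x,y}\in H^*}$, for $x\leqslant a$,
form a chain under containment.

The bi-ideal $H\cap(a\otimes b)$ is generated by finitely many pairs
$\seq{a_k,b_k}\leqslant\seq{a,b}$, for $1\leqslant k\leqslant r$. We number
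them so that $h(a_1)\supseteq\dots\supseteq h(a_r)$. Thus
$\seq{a_k,b_l}\in H^*$ whenever $k\leqslant l$. Put $u_{r+1}=a$, $v_0=b$,
and
 \[
 u_i=\bigvee_{k\leqslant i}a_k\quad(0\leqslant i\leqslant r),\qquad
 v_j=\bigvee_{k\geqslant j}b_k\quad(1\leqslant j\leqslant r+1).
 \]
We prove that $\seq{u_i,v_j}\in H^*$, for $0\leqslant i,j\leqslant r+1$, by
induction on $i-j$. For $i\leqslant j$, this follows by taking lateral
joins.

Let $i>j$, and put $M=(u_{i-1}\otimes v_j)\vee(u_i\otimes v_{j+1})$. Every
$k$ satisfies either $a_k\leqslant u_{i-1}$ or $b_k\leqslant v_{j+1}$. Since
\eqref{Eq:Box} is a bi-ideal, every $\seq{x,y}\in H\cap(a\otimes b)$
satisfies either $x\leqslant u_{i-1}$ or $y\leqslant v_{j+1}$. Therefore,
 \[
 H\cap(u_i\otimes v_j)\subseteq M\subseteq u_i\otimes v_j
 =K\cap(u_i\otimes v_j).
 \]
So the rectangular congruence $\Theta(M,u_i\otimes v_j)$ is contained in
$\psi$, hence in $\rho$. By the induction hypothesis,
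$M\vee H\equiv_\rho H$. It follows that $\seq{u_i,v_j}\in H^*$.

For $i=r+1$ and $j=0$ we get $\seq{a,b}\in H^*$, a contradiction.
\end{proof}

\begin{theorem}\label{T:Pos}
Let $A$ and $B$ be lattices with zero such that $A\otimes B$ is a lattice.
If some countable poset does not embed into $A$, then $\eps$ is an
isomorphism.
\end{theorem}

\begin{proof}
Suppose that a compact congruence $\psi$ lies outside the range of $\eps$,
and define $\rho$ as in Lemma~\ref{L:Split}. By compactness and
Theorem~\ref{T:GW}, $\rho\ne\psi$. So there are $H\subseteq K$ that are
congruent modulo $\psi$ but not modulo $\rho$. As $K$ is a finite join of
pure tensors, $K\not\subseteq H^*$.

Repeated use of Lemma~\ref{L:Split} gives pairs
$\seq{x_s,y_s}\in K\setminus H^*$, indexed by the finite binary words, that
decrease as $s$ is extended and satisfy
$\seq{x_{s0},y_{s1}},\seq{x_{s1},y_{s0}}\in H^*$. Hence
$\seq{x_s,y_t}\in H^*$ whenever neither of $s$, $t$ extends the other.

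Let $[s]$ be the set of all infinite binary sequences that begin with $s$.
For a clopen subset $U$ of $\set{0,1}^\omega$, put
$\varphi(U)=\bigvee\setm{x_s}{[s]\subseteq U}$. This join exists, since it
is the join over the finitely many maximal sets $[s]\subseteq U$. The map
$\varphi$ is isotone. If $U\not\subseteq U'$, pick $t$ with
$[t]\subseteq U\setminus U'$. Then $\seq{\varphi(U'),y_t}\in H^*$ while
$\seq{\varphi(U),y_t}\notin H^*$, so
$\varphi(U)\nleqslant\varphi(U')$.

Thus the countable atomless Boolean algebra embeds into $A$ as a poset.
This algebra contains every countable Boolean algebra. Every countable poset
embeds into one of these, namely the algebra of sets generated by its
principal lower subsets. So every countable poset embeds into $A$.
\end{proof}

\begin{corollary}\label{C:Pos}
If $A\otimes B$ is a lattice, then $\eps$ is an isomorphism whenever one of
the factors contains no copy of the chain of rationals, or has no infinite
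antichain, or has finite breadth.
\end{corollary}

\section{A configuration generated by a finite seed}\label{S:Config}

Put $D=\set{-3,-2,1,3}$ and $\Gamma=\setm{\seq{x,z}\in\ZZ^2}{x+z\in D}$. The
\emph{lines} are the four-element sets $\ell_z=\setm{x\in\ZZ}{x+z\in D}$,
for $z\in\ZZ$. They are the columns, and also the rows, of $\Gamma$.

The twelve nonzero differences of elements of $D$ are distinct. So two
distinct lines have at most one point in common. Two integers at distance
greater than $6$ lie on no common line. If $|z|\geqslant2$, then $\ell_z$
has two points of absolute value less than $|z|$. They are $1-z$ and $3-z$
if $z\geqslant 2$, and $-2-z$ and $-3-z$ if $z\leqslant-2$.

Let $W$ be the disjoint union of $\ZZ$, of an infinite set
$E=\set{e_0,e_1,\dots}$ of \emph{spare points}, and of a twelve-element set
$I$ of \emph{inputs}. We partition $I$ into two-element sets $I_z$ and
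$J_z$, for $z\in\set{-1,0,1}$. The \emph{basic rules} on $W$ are the
following:
\begin{itemize}
\item[(B1)] $\set{x,x'}\vdash\ell_z$, for distinct points $x$, $x'$ of a
line $\ell_z$;
\item[(B2)] $P\vdash\top$, for every set $P$ of three integers not on a
common line;
\item[(B3)] $\set{e,e'}\vdash\top$, for distinct spare points $e$, $e'$;
\item[(B4)] $I_z\vdash z$ and $J_z\vdash\ell_z$, for $z\in\set{-1,0,1}$.
\end{itemize}
For $N\geqslant4$, we put
 \[
 W(N)=\set{-N,\dots,N}\cup I\cup\set{e_0,\dots,e_N}.
 \]
The basic rules on $W(N)$ are the basic rules that involve only points of
$W(N)$. For subsets of $W$ or $W(N)$, and for relations on these sets, the
unqualified word ``stable'' refers to the basic rules.

We define the \emph{seed} $\sigma$, and relations $\Pi$ and $\Lambda$ on
$W$, by
 \begin{gather*}
 \sigma=\bigcup_{|z|\leqslant1}\bigl((I_z\times J_z)\cup(J_z\times I_z)\bigr),
 \qquad
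 \Pi=\bigcup_{|z|\leqslant1}(I_z\cup\set{z})\times(J_z\cup\ell_z),\\
 \Lambda=\Gamma\cup\Pi\cup\Pi^{-1}.
 \end{gather*}
Both $\sigma$ and $\Lambda$ are symmetric, and $\Lambda\cap\ZZ^2=\Gamma$. A
stable relation on $W$ is \emph{regular}, if none of its proper rows and
columns contains a spare point.

\begin{lemma}\label{L:Config}
The following assertions hold.
\begin{enumerate}
\item A proper stable subset of $W$ contains at most one spare point and at
most four integers. In particular, it is finite and contains at most one
line.

\item A proper stable relation on $W$ has only finitely many full rows and
full columns.

\item The relations $\Lambda$ and $\Lambda\cup(\set{p}\times W)$, for
$p\in I$, are stable and regular.

\item The hull of $\sigma$ in $W(N)$ is $\Lambda\cap W(N)^2$. Its hull in
$W$ is $\Lambda$.

\item If $T$ is a proper stable relation on $W$ containing $\sigma$, then
$T\cap\ZZ^2=\Gamma$.
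\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (B2), any three integers of the set lie on a line. Two points
determine at most one line, so all its integers lie on one line if there
are at least three of them. The rest is (B3).

(ii) The set of all $u$ such that $T_u$ is full is the intersection of the
columns of $T$. So it is stable and proper, and (i) applies. The case of
columns is symmetric.

(iii) The column $\Lambda^v$ is $J_z\cup\ell_z$ for $v\in I_z$, it is
$I_z\cup\set{z}$ for $v\in J_z$, and it is empty for $v\in E$. For
$v\in\ZZ$, it consists of $\ell_v$, of the sets $I_z$ with
$z\in\ell_v\cap\set{-1,0,1}$, and of $J_v$ in case $|v|\leqslant1$. All
these sets are stable and contain no spare point. Each of them contains
each $I_z$ and each $J_z$ either entirely or not at all, so it remains
stable when a single input is added.

(iv) Let $T$ be the hull of $\sigma$ in $W(N)$. By (iii),
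$T\subseteq\Lambda$. By (B4), $T$ contains $\Pi\cup\Pi^{-1}$, hence all
$\seq{x,z}\in\Gamma$ with $\min(|x|,|z|)\leqslant1$. For the other pairs of
$\Gamma\cap W(N)^2$ we argue by induction on $\min(|x|,|z|)$. By symmetry,
assume $2\leqslant|z|\leqslant|x|$. The line $\ell_z$ has two points of
absolute value less than $|z|$. They belong to $T^z$ by the induction
hypothesis, so $x\in T^z$ by (B1). The assertion about $W$ follows.

(v) By (iv), $\Gamma\subseteq T$. If $\seq{x,z}\in T\cap\ZZ^2$ lies outside
$\Gamma$, then $T^z$ contains five integers, so it is full. For every
integer $u\notin\ell_z$, the row $T_u$ then contains the five integers of
$\ell_u\cup\set{z}$, so it is full. This contradicts (ii).
\end{proof}

\section{Switches}\label{S:Switch}

We now add rules that depend on a parameter $w\in W$. In
Section~\ref{S:Cantor}, the parameter will be the next coordinate.

\begin{definition}\label{D:Stage}
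A \emph{switch} $\delta$ consists of
\begin{itemize}
\item[---] a pair $\seq{p(\delta),q(\delta)}\in\sigma$;
\item[---] a spare point $e(\delta)\ne e_0$;
\item[---] sets $Z(\delta)$ and $Y(\delta)$, each made of two integers at
distance greater than~$6$, with $Z(\delta)\cap\set{-1,0,1}=\es$.
\end{itemize}
A \emph{stage} is a pair $\seq{V,\Delta}$, where $V=W(N)$ for some
$N\geqslant4$ and $\Delta$ is a finite set of switches, such that
\begin{itemize}
\item[---] distinct members of $\Delta$ have distinct points $e(\delta)$ and
disjoint sets $Z(\delta)\cup Y(\delta)$;
\item[---] $V$ includes $\set{e(\delta)}$, $Z(\delta)$, $Y(\delta)$, and the
lines $\ell_z$ with $z\in Z(\delta)$, for all $\delta\in\Delta$.
\end{itemize}
\end{definition}

Fix a stage $\seq{V,\Delta}$. For $w\in W$, let $\R(w)$ consist of the basic
rules on $V$ and the following \emph{conditional rules}:
\begin{itemize}
\item[(C1)] $\ell_z\vdash e(\delta)$, for $\delta\in\Delta$ with
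$p(\delta)=w$ and $z\in Z(\delta)$;
\item[(C2)] $Y(\delta)\vdash\top$, for $\delta\in\Delta$ with $q(\delta)=w$.
\end{itemize}
There are no conditional rules in $\R(w)$ unless $w$ is an input. For
$v,w\in W$, we put
 \begin{align*}
 \Xi(v,w)={}&\setm{\seq{e(\delta),z}}
 {\delta\in\Delta,\ p(\delta)=v,\ z\in Z(\delta)}\\
 &\cup\setm{\seq{z,e(\delta)}}
 {\delta\in\Delta,\ p(\delta)=w,\ z\in Z(\delta)}.
 \end{align*}

\begin{definition}\label{D:Types}
A stable relation $T$ on $V$ is
\begin{itemize}
\item[---] \emph{inert}, if it is $\seq{\R(v),\R(w)}$-stable for all
$v,w\in W$;
\item[---] \emph{live}, if for every $\seq{p,q}\in\sigma$, the only
$\seq{\R(p),\R(q)}$-stable relation containing $T$ is $V^2$;
\item[---] \emph{standard}, if $\sigma\subseteq T$ and $T\cup\Xi(v,w)$ is
$\seq{\R(v),\R(w)}$-stable for all $\seq{v,w}\in W^2\setminus\sigma$.
\end{itemize}
\end{definition}

The full relation has all three properties, and each of them is preserved
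under taking converses. The next lemma is the heart of the construction.

\begin{lemma}\label{L:Key}
Let $\F$ be a finite set of regular relations on $W$. There are a finite set
$\Delta$ of switches and a finite subset $F$ of $W$ with the following
property. Whenever $V=W(N)$ contains $F$, the pair $\seq{V,\Delta}$ is a
stage, and for every $T\in\F$ and every stable relation $T'$ on $V$ with
$T\cap F^2\subseteq T'\subseteq T$,
\begin{enumerate}
\item $T'$ is either inert or live;
\item if $\sigma\subseteq T'$, then $T'$ is live and standard.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $F$ will contain $e_0$ and $e_1$. So if $T$ is full, then $T'$ is
full by (B3). We may therefore assume that all members of $\F$ are proper.
We may also assume that $\F$ is closed under converses. By regularity,
 \begin{equation}\label{Eq:Spare}
 \text{if }T\in\F,\ e\in E,\text{ and }u\in T^e,\text{ then }T_u
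 \text{ is full}.
 \end{equation}

Call $T\in\F$ \emph{rich}, if infinitely many lines are contained in proper
columns of~$T$. Let $C$ be the set of all integers $z$ such that $\ell_z$ is
contained in a proper column $T^v$ of some $T\in\F$, where either $T$ is not
rich or $v\notin\ZZ$. The set $C$ is finite. Indeed, there are only finitely
many inputs, and by \eqref{Eq:Spare} and Lemma~\ref{L:Config}(ii), all
columns $T^e$ with $e\in E$ lie in one finite set.

If $T$ is rich, then for infinitely many $z$ there is an integer $y$ with
$\ell_z\subseteq T^y\ne W$. Distinct $z$ require distinct $y$, by
Lemma~\ref{L:Config}(i). So such $z$ and $y$ can both be found outside any
prescribed finite set.

For every rich $T\in\F$ and every $\seq{p,q}\in\sigma$, we choose \emph{two}
switches $\delta$ with $p(\delta)=p$ and $q(\delta)=q$. Writing
$Z(\delta)=\set{z,z'}$ and $Y(\delta)=\set{y,y'}$, we require that
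\begin{itemize}
\item[(a)] $\ell_z\subseteq T^y$ and $\ell_{z'}\subseteq T^{y'}$;
\item[(b)] $Z(\delta)\cap C=\es$;
\item[(c)] no proper column of any member of $\F$ contains $Y(\delta)$.
\end{itemize}
The switches are chosen one at a time, each with a new spare point and with
integers not used before. To secure (c), first choose $z$ and $y$ so that
the row with index $y$ is proper in every member of $\F$. This excludes only
finitely many $y$. Then $y$ belongs to only finitely many columns of members
of $\F$, and the proper ones among these have a finite union. Now choose
$z'$ and $y'$, with $y'$ outside that union. All other requirements exclude
finitely many values at each step.

Let $\Delta$ be the set of the chosen switches. Let $F$ be a finite set
containing $I$, the points $e_0$ and $e_1$, all points that a stage with
switches $\Delta$ has to contain, and the indices of all full columns of
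members of $\F$. Let $V$, $T$, and $T'$ be as in the statement.

\begin{claim}
Let $u\in V$, and assume that $T$ is not rich or $u\notin\ZZ$. If $(T')^u$
contains the premise of a conditional rule, then $(T')^u=V$.
\end{claim}

\begin{cproof}
By (b) and (c), $T^u$ is full. Hence $u\in F$, so $(T')^u$ contains $e_0$
and $e_1$, and (B3) applies.
\end{cproof}

We prove (i). If neither $T$ nor $T^{-1}$ is rich, then $T'$ is inert, by
the Claim applied to $T$ and to $T^{-1}$. By symmetry, it remains to show
that $T'$ is live if $T$ is rich. Let $\seq{p,q}\in\sigma$, and let
$U\supseteq T'$ be $\seq{\R(p),\R(q)}$-stable. Let $\delta$ be one of the
two switches chosen for $T$ and $\seq{p,q}$. By (a) and (C1), both columns
$U^y$ with $y\in Y(\delta)$ contain $e(\delta)$. So the row $U_{e(\delta)}$
contains $Y(\delta)$, and it is full by (C2). Thus $U$ has full rows at two
distinct spare points. By (B3), all its columns are full.

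We prove (ii). Assume that $\sigma\subseteq T'$. Then $T\cap\ZZ^2=\Gamma$,
by Lemma~\ref{L:Config}(v). In particular, the rows and columns of $T$ with
integer indices are proper. So $T$ is rich, and $T'$ is live.

Let $\seq{v,w}\notin\sigma$, and put $U=T'\cup\Xi(v,w)$. By symmetry, it
suffices to prove that every column $U^u$ is $\R(v)$-stable. There are three
cases.

\begin{itemize}
\item $u\in I$. Then $U^u=(T')^u$, and the Claim applies.

\item $u\in\ZZ$. The set $(T')^u$ has no spare point, by regularity, and its
integers lie in $\ell_u$. We obtain $U^u$ from it by adding at most one
spare point, so $U^u$ obeys the basic rules. It contains no set $Y(\delta)$,
and no line other than $\ell_u$. If $u\in Z(\delta)$ and $p(\delta)=v$, then
$e(\delta)\in U^u$ by the definition of $\Xi$. So $U^u$ obeys the
conditional rules of $\R(v)$.

\item $u\in E$. By \eqref{Eq:Spare}, each element of $(T')^u$ is the index
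of a full row of $T$. Such an index is not an integer. It is not a spare
point either, because it belongs to the proper column $T^0$. Hence
$(T')^u\subseteq I$. Being stable, $(T')^u$ contains none of the sets $I_z$,
$J_z$. If $U^u=(T')^u$, then $U^u$ contains no premise at all.

Otherwise $U^u=(T')^u\cup Z(\delta)$, where $u=e(\delta)$ and $p(\delta)=w$.
The two points of $Z(\delta)$ are on no common line. So the only premise
that $U^u$ can contain is a set $Y(\delta')$ equal to $Z(\delta)$, and this
forces $\delta'=\delta$. If the corresponding rules belonged to $\R(v)$,
then $\seq{w,v}=\seq{p(\delta),q(\delta)}$ would belong to the symmetric
relation $\sigma$, a contradiction.\qedhere
\end{itemize}
\end{proof}

\section{Stable relations on a Cantor space}\label{S:Cantor}

We construct stages $\seq{V_n,\Delta_n}$, for $n\geqslant1$, by recursion.
The objects $\R$ and $\Xi$ attached to the $n$th stage are denoted by $\R_n$
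and $\Xi_n$, and we put $\Lambda_n=\Lambda\cap V_n^2$. For a sequence $x$,
we write $x[k/u]$ for the result of replacing $x_k$ by $u$. On a product of
sets whose $k$th factor is $V_k$, the \emph{rules of rank $k$} are the rules
 \begin{equation}\label{Eq:Rank}
 \setm{x[k/p]}{p\in P}\vdash x[k/u],
 \end{equation}
where $x$ is in the product and $P\vdash u$ belongs to $\R_k(x_{k+1})$. The
rule \eqref{Eq:Rank} is \emph{basic}, if $P\vdash u$ is basic. Basic rules
of rank $k$ also make sense if the $k$th factor is the last one and is
either $W$ or some $W(N)$.

Let $n\geqslant0$, and suppose that the first $n$ stages are constructed.
Put $V_{\leqslant n}=V_1\times\dots\times V_n$, a singleton if $n=0$. Let
$G$ be a relation on $V_{\leqslant n}$, and let $\Omega$ be either $W$ or
some $W(N)$. We regard $G\times\Omega^2$ as a relation on
$V_{\leqslant n}\times\Omega$. We denote by $G_\Omega$ its hull with respect
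to the rules of rank at most $n$ and the basic rules of rank $n+1$. For
$c=\seq{s,t}\in V_{\leqslant n}^2$, the set
 \[
 G_\Omega(c)=\setm{\seq{u,v}\in\Omega^2}{\seq{su,tv}\in G_\Omega}
 \]
is a stable relation on $\Omega$.

The relations $G_W(c)$ are regular. Indeed, a permutation of $E$, acting on
the last coordinate of $V_{\leqslant n}\times W$, preserves the rules
involved. Acting on just one side of a relation, it preserves stability and
fixes $G\times W^2$, so it fixes $G_W$. Thus a row or column of $G_W(c)$
that contains one spare point contains them all, and is full.

Let $\F$ consist of the finitely many relations $G_W(c)$, of $\Lambda$, and
of the relations $\Lambda\cup(\set{p}\times W)$, for $p\in I$.
Lemma~\ref{L:Key} provides $\Delta$ and $F$. The relations $G_{W(N)}$
increase with $N$ and are contained in $G_W$. Their union is stable, because
premises are finite, so it equals $G_W$. Hence there is $N$ such that
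$F\subseteq W(N)$ and
 \[
 G_W(c)\cap F^2\subseteq G_{W(N)}(c)\subseteq G_W(c),
 \qquad\text{for all }G\text{ and }c.
 \]
We put $V_{n+1}=W(N)$ and $\Delta_{n+1}=\Delta$. This completes the
recursion.

Let $X=\prod_{n\geqslant1}V_n$, with the product topology. For subsets of
$X$ and of $X^2$, the unqualified words ``stable'' and ``hull'' refer to the
rules of all ranks. The \emph{$k$-section} of $K\subseteq X^2$ at
$\seq{x,y}$ is
 \[
 \setm{\seq{u,v}\in V_k^2}{\seq{x[k/u],y[k/v]}\in K}.
 \]
Thus $K$ is stable under the rules of rank $k$ if{f} its $k$-section at
every $\seq{x,y}$ is $\seq{\R_k(x_{k+1}),\R_k(y_{k+1})}$-stable.

A subset of $X^2$ \emph{has depth $n$}, if membership of $\seq{x,y}$ in it
depends only on the first $n$ coordinates of $x$ and $y$. Such a set is
stable under the rules of rank greater than $n$. The clopen sets are the
sets that have some depth. For $s\in V_{\leqslant n}$, the \emph{cylinder}
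$[s]$ is the set of all $x\in X$ that begin with $s$. A \emph{cell of depth
$n$} is a set $[s]\times[t]$ with $s,t\in V_{\leqslant n}$.

For $G\subseteq X^2$ of depth $n$, let $G^{[n]}$ be the hull of $G$ with
respect to the rules of rank at most $n$ and the basic rules of rank $n+1$.
It has depth $n+1$, and its $(n+1)$-sections are the relations
$G_{V_{n+1}}(c)$ considered above. So Lemma~\ref{L:Key} gives the following.

\begin{lemma}\label{L:Stages}
The following assertions hold.
\begin{enumerate}
\item If $G$ has depth $n$, then every $(n+1)$-section of $G^{[n]}$ is
either inert or live, and it is standard if it contains $\sigma$.

\item For $n\geqslant1$ and $p\in I$, the relations $\Lambda_n$,
$\Lambda_n\cup(\set{p}\times V_n)$, and $\Lambda_n\cup(V_n\times\set{p})$
are live and standard.
\end{enumerate}
\end{lemma}

\begin{notation}
For $n\geqslant1$ and $T\subseteq V_n^2$, we put
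 \begin{align*}
 [T]_n&=\setm{\seq{x,y}\in X^2}{\seq{x_n,y_n}\in T},\\
 \Sigma_n&=\setm{\seq{x,y}\in X^2}
 {\seq{x_k,y_k}\in\Lambda_k\cup\Xi_k(x_{k+1},y_{k+1})
 \text{ for some }k\geqslant n}.
 \end{align*}
\end{notation}

Membership in $\Sigma_n$ depends only on the coordinates of index at least
$n$.

\begin{lemma}\label{L:Sigma}
The following assertions hold for all $n\geqslant1$.
\begin{enumerate}
\item $\Sigma_n$ is open and dense. It contains no pair $\seq{x,y}$ with
$y=\seq{e_0,e_0,\dots}$.

\item If $T$ is a standard relation on $V_n$, then $[T]_n\cup\Sigma_n$ is
stable under the rules of rank at least $n$. In particular, so is
$\Sigma_n$.

\item If $G$ has depth $n-1$, then the hull of $G\cap[\sigma]_n$ contains
$G\cap\Sigma_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $\Sigma_n$ is a union of clopen sets, and it contains
$[\sigma]_k$ for all $k\geqslant n$. The point $e_0$ occurs in no pair of
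$\Lambda_k$ or of $\Xi_k(v,w)$.

(ii) Let $k\geqslant n$, and let $U$ be the $k$-section of
$[T]_n\cup\Sigma_n$ at $\seq{x,y}$. Put $v=x_{k+1}$ and $w=y_{k+1}$. We must
show that $U$ is $\seq{\R_k(v),\R_k(w)}$-stable, and we may assume that $U$
is proper. Then, among the conditions that define $[T]_n\cup\Sigma_n$, all
those that do not involve the $k$th coordinates fail at $\seq{x,y}$. In
particular, $\seq{v,w}\notin\sigma$.

If $k=n$, then $U=T\cup\Xi_n(v,w)$, because $\Lambda_n\subseteq T$, and we
are done. If $k>n$, then $U=\Lambda_k\cup U'\cup\Xi_k(v,w)$, where
 \[
 U'=\setm{\seq{u,u'}\in V_k^2}{\seq{x_{k-1},y_{k-1}}\in\Xi_{k-1}(u,u')}.
 \]
A spare point belongs to at most one switch of $\Delta_{k-1}$. So $U'$ is
either empty, or $\set{p}\times V_k$, or $V_k\times\set{p}$, for an input
$p$. In each case $\Lambda_k\cup U'$ is standard, by
Lemma~\ref{L:Stages}(ii). For the last assertion, take $T=\Lambda_n$.

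(iii) Let $K$ be the hull. Suppose that $G\cap[\sigma]_k\subseteq K$, where
$k\geqslant n$. The $k$-section of $K$ at any $\seq{x,y}\in G$ then contains
$\sigma$. So it contains $\Lambda_k$, by Lemma~\ref{L:Config}(iv), and also
$\Xi_k(x_{k+1},y_{k+1})$, by (C1). If $\seq{x_{k+1},y_{k+1}}\in\sigma$, then
this section is full, because $\Lambda_k$ is live. Hence
$G\cap[\sigma]_{k+1}\subseteq K$, and the conclusion follows by induction
on~$k$.
\end{proof}

We can now describe the hull of an arbitrary clopen relation.

\begin{lemma}\label{L:Normal}
Let $G\subseteq X^2$ have depth $n$, and let $K$ be its hull. There are a
set $K^-$ of depth $n+2$ and a stable set $K^+$ of depth $n+1$ such that
 \begin{gather}
 K^+\cap[\sigma]_{n+2}\subseteq K^-\subseteq K^+,\label{Eq:Seed}\\
 K=K^-\cup(K^+\cap\Sigma_{n+2}).\label{Eq:Normal}
 \end{gather}
In particular, $K$ is open and its closure $\ol{K}$ equals $K^+$.
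\end{lemma}

\begin{proof}
Put $G_0=G$. Let $G_{i+1}$ be the union of $G_i$ with all cells of depth $n$
on which the $(n+1)$-section of $G_i^{[n]}$ is live. This increasing
sequence of sets of depth $n$ reaches some $G_r=G_{r+1}$. We put
 \[
 K^+=G_r^{[n]}\qquad\text{and}\qquad K^-=G^{[n+1]},
 \]
where, in the second formula, $G$ is regarded as a set of depth $n+1$.

Every live $(n+1)$-section of $K^+$ is full, by the choice of $r$. So, by
Lemma~\ref{L:Stages}(i), all its $(n+1)$-sections are inert. Hence $K^+$ is
stable under the rules of rank $n+1$, and therefore under all rules. It
follows that $K^-\subseteq K\subseteq K^+$.

We prove, by induction on $i$, that
 \begin{equation}\label{Eq:Ind}
 G_i^{[n]}\cap[\sigma]_{n+2}\subseteq K^-.
 \end{equation}
The rules that define $G_i^{[n]}$ neither read nor change the coordinates of
index at least $n+2$, and $K^-$ obeys them. So it suffices to prove that
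$G_i\cap[\sigma]_{n+2}\subseteq K^-$. This is clear for $i=0$. Assume
\eqref{Eq:Ind} for $i$, and let $\seq{x,y}\in[\sigma]_{n+2}$ be a point at
which the $(n+1)$-section of $G_i^{[n]}$ is live. The $(n+1)$-section of
$K^-$ at $\seq{x,y}$ contains that section and is
$\seq{\R_{n+1}(x_{n+2}),\R_{n+1}(y_{n+2})}$-stable. So it is full, and
$\seq{x,y}\in K^-$. Thus $G_{i+1}\cap[\sigma]_{n+2}\subseteq K^-$, which
completes the induction. Taking $i=r$, we get \eqref{Eq:Seed}.

Let $L$ be the right-hand side of \eqref{Eq:Normal}. By \eqref{Eq:Seed} and
Lemma~\ref{L:Sigma}(iii), $G\subseteq L\subseteq K$. It remains to verify
that $L$ is stable.

Rules of rank at most $n+1$ do not change the coordinates of index at least
$n+2$. Once these coordinates of $x$ and $y$ are fixed, $L$ agrees either
with $K^+$ or with $K^-$. Both sets obey those rules, hence so does $L$.

Rules of rank at least $n+2$ act within each cell $c$ of depth $n+1$. If $c$
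is disjoint from $K^+$, then $L\cap c=\es$. Otherwise
$L\cap c=c\cap([T]_{n+2}\cup\Sigma_{n+2})$, where $T$ is the $(n+2)$-section
of $K^-$ on $c$. By \eqref{Eq:Seed}, $\sigma\subseteq T$. So $T$ is
standard, by Lemma~\ref{L:Stages}(i), and Lemma~\ref{L:Sigma}(ii) applies.

The final assertion follows from Lemma~\ref{L:Sigma}(i).
\end{proof}

\section{A simple lattice whose tensor square is not simple}\label{S:Main}

Let $S$ be the set of all clopen stable subsets of $X$, ordered by
containment. Every cylinder $[s]$ belongs to $S$. Indeed, the premise of a
rule of rank $k$ has two points with distinct $k$th coordinates, so it is
not contained in $[s]$ if $k$ is at most the length of $s$.

\begin{lemma}\label{L:Lattice}
The poset $S$ is a countable bounded lattice. Meets are intersections, and
$a\vee b$ is the hull of $a\cup b$.
\end{lemma}

\begin{proof}
It suffices to prove that the hull $a'$ of a clopen set $a\subseteq X$ is
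clopen. The hull $K$ of $a\times X$ is $a'\times X$. By \eqref{Eq:Normal}
and Lemma~\ref{L:Sigma}(i), the column of $K$ at $\seq{e_0,e_0,\dots}$ is a
column of the clopen set $K^-$.
\end{proof}

\begin{lemma}\label{L:Repr}
The map $H\mapsto U(H)=\bigcup_{\seq{a,b}\in H}a\times b$ is an isomorphism
from the lattice of bi-ideals of $S\times S$ onto the poset of open stable
subsets of $X^2$. It maps $S\otimes S$ onto the set of hulls of clopen
subsets of $X^2$.
\end{lemma}

\begin{proof}
The set $U(H)$ is open. Let $P\vdash x$ be a rule with
$P\times\set{y}\subseteq U(H)$. For $p\in P$, choose $\seq{a_p,b_p}\in H$
with $p\in a_p$ and $y\in b_p$. Then
$\seq{\bigvee_pa_p,\bigwedge_pb_p}\in H$, whence $\seq{x,y}\in U(H)$. The
same argument works for rows, so $U(H)$ is stable.

Conversely, let $U$ be open and stable, and put
$H(U)=\setm{\seq{a,b}\in S^2}{a\times b\subseteq U}$. This is a bi-ideal, by
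the description of joins in Lemma~\ref{L:Lattice}. As $U$ is a union of
cells, $U(H(U))=U$.

Now let $H$ be a bi-ideal, and let $a,b\in S$ satisfy
$a\times b\subseteq U(H)$. By compactness, $a\times b$ is covered by
finitely many sets $a'\times b'$ with $\seq{a',b'}\in H$. For large $m$, the
set $a\times b$ is a union of cells $[s]\times[t]$ of depth $m$, and each of
them lies in one of these sets, so that $\seq{[s],[t]}\in H$. Taking lateral
joins, we get $\seq{a,b}\in H$. Hence $H(U(H))=H$. Both maps are isotone.

The bi-ideal generated by finitely many pairs $\seq{a_i,b_i}$ corresponds to
the least open stable set containing $\bigcup_ia_i\times b_i$. By
Lemma~\ref{L:Normal}, this is the hull of that union. Finally, every clopen
subset of $X^2$ is a finite union of cells.
\end{proof}

From now on we identify $H$ with $U(H)$. In particular,
$a\otimes b=a\times b$.

\begin{theorem}\label{T:Lattice}
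The tensor product $S\otimes S$ is a lattice. The map $K\mapsto\ol{K}$ is a
closure operator on $S\otimes S$ that preserves binary meets.
\end{theorem}

\begin{proof}
Let $K,L\in S\otimes S$. They are the hulls of two sets of the same depth
$n$. By Lemma~\ref{L:Normal},
 \[
 K\cap L=(K^-\cap L^-)\cup(K^+\cap L^+\cap\Sigma_{n+2}).
 \]
This set is stable. The clopen set $K^-\cap L^-$ contains
$K^+\cap L^+\cap[\sigma]_{n+2}$, so by Lemma~\ref{L:Sigma}(iii), its hull is
$K\cap L$. Hence $K\cap L\in S\otimes S$.

The set $\ol{K}=K^+$ is clopen and stable, so it belongs to $S\otimes S$. As
$\Sigma_{n+2}$ is dense, the formula above gives
$\ol{K\cap L}=K^+\cap L^+=\ol{K}\cap\ol{L}$.
\end{proof}

The kernel of a closure operator on a lattice is compatible with joins. So
the kernel $\theta$ of $K\mapsto\ol{K}$ is a congruence of $S\otimes S$. It
does not identify $\es$ with $X^2$. By Lemma~\ref{L:Sigma}, the hull of
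$[\sigma]_1$ is $\Sigma_1$, a proper dense subset of $X^2$. Thus $\theta$
identifies the distinct elements $\Sigma_1$ and $X^2$, and $S\otimes S$ is
not simple.

To determine all congruences of $S$ and of $S\otimes S$, we need a supply of
perspectivities. Call a subset of $V_k$ \emph{firm}, if it is
$\R_k(w)$-stable for all $w\in W$. For $u,v\in V_k$, we write $u\to v$, if
there are firm sets $Q$ and $Q'$ such that $Q'$ is the hull of
$Q\cup\set{u}$ under the basic rules and $v\in Q'\setminus Q$.

\begin{lemma}\label{L:Moves}
Any element of $V_k$ can be reached from any other by finitely many steps
$u\to v$.
\end{lemma}

\begin{proof}
Singletons and $V_k$ are firm. For $|z|\leqslant1$, the sets $\ell_z$,
$I_z\cup\set{z}$, and $J_z\cup\ell_z$ are firm as well, since by
Definition~\ref{D:Stage} they contain no premise of a conditional rule.

If $u$ is an input, let $Q$ consist of the other element of the set $I_z$ or
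$J_z$ that contains $u$. This gives $u\to v$ for some integer $v$. If $u$ is
an integer, it misses one of the lines $\ell_{-1}$, $\ell_0$, $\ell_1$,
which have no common point. Taking that line for $Q$ and $Q'=V_k$, we get
$u\to e_0$. If $u$ is spare and $v$ is arbitrary, take $Q=\set{e}$ for a
spare point $e\in V_k\setminus\set{u,v}$, and $Q'=V_k$. Then $u\to v$.
\end{proof}

Let $s\in V_{\leqslant m}$ and $1\leqslant k\leqslant m$, and suppose that
$Q$ and $Q'$ witness $s_k\to v$. We say that $s'=s[k/v]$ is obtained from
$s$ by a \emph{move}. The sets
 \[
 a=\bigcup_{u\in Q}[s[k/u]]\qquad\text{and}\qquad
 a'=\bigcup_{u\in Q'}[s[k/u]]
 \]
belong to $S$. Indeed, they obey the rules of rank $k$ by firmness, and they
contain no premise of any other rank up to $m$. Furthermore,
 \begin{equation}\label{Eq:Move}
 a\vee[s]=a',\qquad[s']\subseteq a',\qquad a\cap[s']=\es.
 \end{equation}
By Lemma~\ref{L:Moves}, every element of $V_{\leqslant m}$ can be reached
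from every other by moves.

\begin{theorem}\label{T:Main}
The countable bounded lattice $S$ is simple, and $S\otimes S$ is a lattice
with exactly three congruences.
\end{theorem}

\begin{proof}
A nonzero congruence of $S$ identifies two elements $b\subsetneq b'$.
Meeting with a cylinder $[s]\subseteq b'\setminus b$, we get
$[s]\equiv\es$. If $s'$ is obtained from $s$ by a move, then
\eqref{Eq:Move} gives
 \[
 [s']=(a\vee[s])\cap[s']\equiv a\cap[s']=\es.
 \]
So all cylinders of that length are congruent to $\es$, and so is their join
$X$. Hence $S$ is simple.

We know that $S\otimes S$ is a lattice, and that $\theta$ is neither its
least nor its largest congruence. Let $\psi$ be a nonzero congruence of
$S\otimes S$.

Suppose first that $\psi\not\subseteq\theta$. There are $K\subseteq L$ with
$K\equiv_\psi L$ and $L\not\subseteq\ol{K}$. The open set
$L\setminus\ol{K}$ contains a cell $[s]\times[t]$, whence
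$[s]\times[t]\equiv_\psi\es$. The maps $b\mapsto b\times[t]$ and
$b\mapsto X\times b$ are lattice embeddings of the simple lattice $S$ into
$S\otimes S$. Using them in turn, we get $X\times[t]\equiv_\psi\es$ and then
$X^2\equiv_\psi\es$. So $\psi$ is the largest congruence.

Now suppose that $\psi\subseteq\theta$. We prove that $\psi=\theta$. For a
cell $c$ of depth $m$, the set $c\cap\Sigma_{m+1}$ obeys the rules of rank
greater than $m$, by Lemma~\ref{L:Sigma}(ii), and its rows and columns
contain no premise of smaller rank. By Lemma~\ref{L:Sigma}(iii), it is the
hull of $c\cap[\sigma]_{m+1}$, so it belongs to $S\otimes S$. Call $c$
\emph{good}, if $c\equiv_\psi c\cap\Sigma_{m+1}$.

\begin{claim}
For all large enough $m$, every cell of depth $m$ is good.
\end{claim}

\begin{cproof}
Choose $K\subsetneq L$ with $K\equiv_\psi L$, write $K$ as in
\eqref{Eq:Normal}, and pick $\seq{x,y}\in L\setminus K$. Since
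$L\subseteq\ol{L}=K^+$, this pair lies outside both $K^-$ and
$\Sigma_{n+2}$. Let $m\geqslant n+3$ be so large that the cell of depth
$m-1$ containing $\seq{x,y}$ is contained in $L$. Put
 \[
 c=[x_1\cdots x_{m-1}e_0]\times[y_1\cdots y_{m-1}e_0].
 \]
Then $c\subseteq L$ and $c\cap K^-=\es$. No point of $c$ satisfies the
condition in the definition of $\Sigma_{n+2}$ with $n+2\leqslant k\leqslant m$.
For $k\leqslant m-2$, this is inherited from $\seq{x,y}$. For $k=m-1$, use
also $\Xi_{m-1}(e_0,e_0)=\es$. For $k=m$, the pair to be tested is
$\seq{e_0,e_0}$. Hence $K\cap c=c\cap\Sigma_{m+1}$ and $L\cap c=c$, so $c$
is good.

It remains to show, by symmetry, that if $c=[s]\times[t]$ is a good cell of
depth $m$ and $s'$ is obtained from $s$ by a move, then $c'=[s']\times[t]$
is good. With $k$, $a$, and $a'$ as in the definition of a move, put
 \[
 M=(a\times[t])\cup\bigl((a'\times[t])\cap\Sigma_{m+1}\bigr).
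 \]
Each row and each column of $M$ is the intersection of a stable set with a
condition on the coordinates beyond $m$, or a union of two such sets. More
precisely, once the coordinates of index greater than $m$ are fixed, $M$
agrees with one of the stable sets $a\times[t]$ and $a'\times[t]$. On each
cell of depth $m$, it agrees with one of $\es$, $\Sigma_{m+1}$, and $X^2$.
So $M$ is stable. By \eqref{Eq:Move},
 \[
 c'=c'\cap\bigl(c\vee(a\times[t])\bigr)\equiv_\psi
 c'\cap\bigl((c\cap\Sigma_{m+1})\vee(a\times[t])\bigr)
 \subseteq c'\cap M=c'\cap\Sigma_{m+1}.
 \]
Since congruence classes are convex, $c'$ is good.
\end{cproof}

Finally, let $K$ be any element of $S\otimes S$, written as in
\eqref{Eq:Normal}, and let $m\geqslant n+1$ be as in the Claim. The set
$\ol{K}=K^+$ is the union of finitely many cells $c$ of depth $m$, and
$c\cap\Sigma_{m+1}\subseteq K$ for each of them. Therefore,
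 \[
 \ol{K}=\bigvee_cc\equiv_\psi\bigvee_c(c\cap\Sigma_{m+1})
 \subseteq K\subseteq\ol{K}.
 \]
Thus $K\equiv_\psi\ol{K}$ for all $K$, that is, $\psi=\theta$.
\end{proof}

The failure of the Isomorphism Theorem is already visible in a finitely
generated sublattice.

\begin{corollary}\label{C:FinGen}
There is a finitely generated lattice $A$ such that $A\otimes A$ is a
lattice and $\eps\colon\Conc A\otimes\Conc A\to\Conc(A\otimes A)$ is not
surjective.
\end{corollary}

\begin{proof}
Let $A$ be the sublattice of $S$ generated by the cylinders of length one.
It contains $\es$ and $X$. By \cite[Section~3]{GrWe4}, if a tensor product
is a lattice, then the tensor product of zero-preserving sublattices of its
factors embeds into it canonically as a sublattice. So $A\otimes A$ is a
sublattice of $S\otimes S$. It contains $X^2$ and
$\Sigma_1=\bigvee_{\seq{p,q}\in\sigma}[p]\otimes[q]$. The nonzero congruence
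of $A\otimes A$ generated by this pair is contained in $\theta$. The two
bi-ideals on the right-hand side of \eqref{Eq:Rect} are finite unions of
pure tensors, hence clopen, so $\theta$ identifies them only if they are
equal. Thus our congruence is not a join of rectangular congruences.
\end{proof}

\section{New open problems}\label{S:Pbs}

\begin{problem}
Which distributive algebraic lattices occur as $\Con(A\otimes B)$, where $A$
and $B$ are simple bounded lattices and $A\otimes B$ is a lattice?
\end{problem}

By Theorem~\ref{T:Main}, the two-element chain is not the only one.

\begin{problem}
Let $A$ and $B$ be modular lattices with zero such that $A\otimes B$ is a
lattice. Is $\eps$ an isomorphism?
\end{problem}

By Theorem~\ref{T:Pos}, both factors of a counterexample would have to
contain every countable poset.

\end{document}
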